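\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\def \FF {\mathbb{F}}
\def \OO {\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{Large}
\centerline{\bf Algebraic counterexamples to the mixed Littlewood}
\centerline{\bf conjecture on elliptic curves of characteristic two}
\end{Large}
\vskip+1.5cm

\begin{small}
\centerline{\bf Abstract.}
Using Frobenius pull-backs of vector bundles we find, for every $q=2^k\ge 8$, an elliptic function field over $\FF_q$, a place $T$ and a cubic irrational $\alpha$ with
$$
\inf_{Q\ne 0}\ |Q|\,|Q|_T\,||Q\alpha||>0 .
$$
It follows that the $t$-adic Littlewood conjecture for $6\times 6$ matrices is false over $\FF_2$.
\end{small}

\vskip+1.5cm

{\bf 1.} The Littlewood conjecture and its mixed version, due to de Mathan and Teuli\'e \cite{MT}, assert that
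$$
\inf_{n\ge1} n\,||n\alpha||\,||n\beta||=0,\qquad \inf_{n\ge1} n\,|n|_p\,||n\alpha||=0
$$
for all real $\alpha,\beta$ and all primes $p$. The exceptions form sets of Hausdorff dimension zero \cite{EKL,EK}. In the other direction, Moshchevitin \cite{M} used the method of Peres and Schlag to show that the first statement becomes false when a factor $\log^2 n$ is inserted. The same holds for the second \cite{BM}, and in both cases $\log n\log\log n$ is enough \cite{B,BV}. The question behind these results is whether any extra factor is needed.

For function fields the answer can be no. The analogue of the mixed conjecture for $\FF_q[t]$ is called the $t$-adic Littlewood conjecture. Adiceam, Nesharim and Lunnon \cite{ANL} disproved it in characteristic $3$, and after the works \cite{GR,AB} Lai and Sprang \cite{LS} disproved it in every odd characteristic. The series in these papers have $2$-automatic coefficients, so they are transcendental by the theorems of Christol and Cobham. Characteristic two has remained open (see \cite{BPZ,Ho}), and Garrett and Robertson \cite{GR} report evidence that the conjecture may be true over $\FF_2$. As far as we know, no counterexample has been found over any global field of characteristic two, and no algebraic counterexample over any global field.

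We give an example with both properties. Let $q$ be a power of $2$, and let $E$ be an elliptic curve over $\FF_q$ with neutral element $\infty$ and function field $K$. The part of the integers is played by the ring $A\subset K$ of functions regular away from $\infty$. The part of the reals is played by the completion $K_\infty=\FF_q((z))$, where $z\in K$ is a uniformizer at $\infty$. For $\xi\in K_\infty$, $Q\in A$ and $T\in E(\FF_q)\setminus\{\infty\}$ put
$$
|\xi|=q^{-\ord_\infty\xi},\qquad ||\xi||=\min_{R\in A}|\xi-R|,\qquad |Q|_T=q^{-\ord_TQ}.
$$
Throughout the paper we assume that
\begin{equation}
\#E(\FF_q)=4r,\qquad r>1\ \text{ odd}. \label{N}
\end{equation}
Then $E$ is ordinary and has exactly one point of order two. From now on $T$ is this point. Let ${\cal P}$ be the set of points $P\ne\infty$ of odd order in $E(\FF_q)$. For $P\in{\cal P}$ let $f_P=z^{-r}(1+\cdots)\in A$ be the function with divisor $r(P)-r(\infty)$. Since $r$ is odd, it has a root
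$$
\alpha_P=f_P^{1/r}=z^{-1}(1+\cdots)\in K_\infty .
$$
By Kummer theory, the degree of $\alpha_P$ over $K$ is the order of $P$.

\vskip+0.3cm
{\bf Theorem 1.}\,\,\,{\it Under condition (\ref{N}), for every $P\in{\cal P}$ and every nonzero $Q\in A$ one has
$$
|Q|\,|Q|_T\,||Q\alpha_P||\ge q^{-1}.
$$}

For example, let $\FF_8=\FF_2(b)$ with $b^3=b+1$. The curve
\begin{equation}
y^2+xy+by=x^3 \label{ex}
\end{equation}
has $12$ points over $\FF_8$, the point $T$ is given by $x=b$, and $y$ has a triple zero at $P=(0,0)$. So $\alpha=\sqrt[3]{y}$ is a counterexample.

\vskip+0.3cm
{\bf Corollary 1.}\,\,\,{\it For every $q=2^k\ge8$ the mixed Littlewood conjecture has a cubic counterexample over some elliptic function field with constant field $\FF_q$. It also fails over function fields of arbitrarily large genus with this constant field.}
\vskip+0.3cm

The degree three cannot be lowered (see Section 5). The next statement concerns the ordinary polynomial ring. In it $|t|=2$, $|t|_t=1/2$, and $|\cdot|$, $|\cdot|_t$, $||\cdot||$ are extended to vectors by taking the maximum over the coordinates.

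\vskip+0.3cm
{\bf Corollary 2.}\,\,\,{\it There is a $6\times6$ matrix $\Theta$ over $\FF_2((1/t))$, with entries algebraic over $\FF_2(t)$, such that
$$
\inf_{{\bf u}\in\FF_2[t]^6\setminus\{0\}} |{\bf u}|\,|{\bf u}|_t\,||\Theta{\bf u}||>0 .
$$}

With $1$ in place of $6$, this inequality would disprove the $t$-adic conjecture over $\FF_2$. We do not obtain that: the proof uses genus one in an essential way. The scalar problem for $\FF_{2^k}[t]$ stays open, as do the two conjectures for real numbers.

The proof is an induction in which the scale is doubled at each step, and one possible degeneration is excluded because it would need a quadratic extension of $\FF_q$. In this it resembles the descent of Lai and Sprang \cite{LS}, who use quadratic non-residues. There are none in characteristic two, and we use points of order $8$ on $E$ instead. Differentiation as a tool for approximation in positive characteristic goes back to Osgood \cite{Os}. Our bundles are governed by the results of Atiyah \cite{At}, and part (a) of Lemma 1 below is well known (compare \cite{Od}). The key point is part (c), which works because $T$ has order two.

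\vskip+0.5cm
{\bf 2.}\,\,\, This section contains two lemmas on vector bundles of rank two. We work over an algebraic closure $\overline{\FF}$ of $\FF_q$ and put $\overline K=\overline{\FF}(E)$. For a point $X$ write $[X]=\OO((X)-(\infty))$. The map $X\mapsto[X]$ identifies $E(\overline{\FF})$ with the group of line bundles of degree zero. A {\it twist} of a bundle is its tensor product with a line bundle.

A bundle $V$ of rank two is {\it semistable} if $\deg L\le\frac12\deg V$ for every line bundle $L$ with a nonzero map to $V$. It is {\it stable} if this inequality is always strict. We need the following standard facts.

(i) A rank two bundle $V$ of degree $2d$ on $E$ has a line subbundle of degree at least $d$ (\cite{At}, or \cite[V.2.12, V.2.15]{Ha}). So $V$ is semistable if and only if there is an exact sequence
\begin{equation}
0\to L_1\to V\to L_2\to0,\qquad \deg L_1=\deg L_2=d. \label{JH}
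\end{equation}
The unordered pair $\{L_1,L_2\}$ of Jordan--H\"older factors depends only on $V$. If $L_1\not\cong L_2$, then (\ref{JH}) splits, because $H^1(L_1\otimes L_2^{-1})=0$.

(ii) Let $F$ be the absolute Frobenius morphism of $E$. The functor $F^*$ is exact, and $F^*L\cong L^2$ for a line bundle $L$. Since $E$ is ordinary, $F^*$ is injective on $H^1(\OO)$ (see \cite[IV.4]{Ha}).

(iii) The bundle $F^*V$ has a canonical connection $\nabla$, which differentiates the coordinates in any local basis pulled back from $V$. A line subbundle is preserved by $\nabla$ if and only if it equals $F^*L$ for a line subbundle $L\subset V$. (This is Cartier descent. It comes down to the fact that $h\in\overline K$ is a square exactly when $dh=0$.)

(iv) A line bundle of odd degree has no regular connection. Indeed, for a nonzero rational section $s$ the residue of $\nabla s/s$ at $X$ would be $\ord_Xs$ modulo $2$, and the residues add up to zero.

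We call a bundle of even degree {\it good} if it is semistable and its factors satisfy
$$
L_1\otimes L_2^{-1}\not\cong[T].
$$
Twisting preserves goodness and stability.

For a line $\ell$ in the fibre $V_X$, let $V[\ell]\subset V$ be the sheaf of sections whose value at $X$ lies in $\ell$. It is a bundle with determinant $(\det V)(-X)$. The line $\ell$ pulls back to a line $\ell^F$ in the fibre of $F^*V$ at $X$. Let $u$ be a uniformizer at $X$, and let $v_1,v_2$ be a local basis of $V$ with $v_1(X)\in\ell$. Then locally
\begin{equation}
V[\ell]=\langle v_1,uv_2\rangle,\quad (F^*V)[\ell^F]=\langle F^*v_1,uF^*v_2\rangle,\quad F^*(V[\ell])=\langle F^*v_1,u^2F^*v_2\rangle. \label{loc}
\end{equation}

\vskip+0.3cm
{\bf Lemma 1.}\,\,{\it Let $V$ be a stable bundle of rank two and odd degree, and let $U=F^*V$.

{\rm (a)} The bundle $U$ is good.

{\rm (b)} If $\ell\subset V_X$ is a line and $V[\ell]$ is good, then $U[\ell^F]$ is stable.

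{\rm (c)} If $\ell\subset V_\infty$ and $\lambda\subset V_T$ are lines and both $V[\ell]$ and $V[\lambda]$ are good, then $U[\ell^F]\cap U[\lambda^F]$ is good.}
\vskip+0.3cm

Proof. After a twist we have $\deg V=1$ and $\deg U=2$.

(a) By (i) there is a line subbundle $M\subset U$ with $\deg M\ge1$. It is not preserved by $\nabla$. Otherwise (iii) would give $M=F^*L$ with $L\subset V$ and $\deg L\ge1$, contrary to stability. As $\Omega_E\cong\OO$, the connection induces a nonzero $\OO$-linear map $M\to U/M$. But $\deg(U/M)\le1\le\deg M$, so this map is an isomorphism. We obtain an exact sequence
\begin{equation}
0\to M\to U\to M\to0,\qquad \deg M=1, \label{At}
\end{equation}
which proves (a).

The sequence (\ref{At}) does not split. Indeed, composing $\nabla$ with a projection of $U$ onto the subbundle $M$ would give a connection on $M$, contrary to (iv). Therefore the subbundle $M$ is the only invertible subsheaf of $U$ of positive degree: any other would map isomorphically onto the quotient and split (\ref{At}).

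(b) We show first that
\begin{equation}
\text{if $V[\ell]$ is good, then }\ \ell^F\ne M_X. \label{tr}
\end{equation}
Suppose that $V'=V[\ell]$ is good and $\ell^F=M_X$. Then $M\subset U[\ell^F]$, and (\ref{loc}) gives $M(-X)\subset F^*V'$. Write $V'$ as in (\ref{JH}), with $d=0$, and pull the sequence back:
\begin{equation}
0\to L_1^2\to F^*V'\to L_2^2\to0. \label{pb}
\end{equation}
At the generic point the line $L_1^2$ is preserved by $\nabla$ and the line $M$ is not. So the map $M(-X)\to L_2^2$ is nonzero. Both bundles have degree zero, hence the map is an isomorphism and (\ref{pb}) splits. Moreover
$$
L_1^2\otimes L_2^2\cong\det F^*V'\cong M^2(-2X),
$$
and so $L_1^2\cong M(-X)\cong L_2^2$. Thus $L_1\otimes L_2^{-1}$ is trivial or isomorphic to $[T]$. Since $V'$ is good, $L_1\cong L_2$.

The class of the extension $V'$ now lies in $H^1(\OO)$ and is killed by $F^*$. By (ii) it is zero, so $V'\cong L_1\oplus L_1$. The bundle $V$ lies between $V'$ and $V'(X)$, and it corresponds to a line in the fibre of $V'(X)\cong L_1(X)\oplus L_1(X)$ at $X$. Every such line is the fibre of a subbundle isomorphic to $L_1(X)$. That subbundle is contained in $V$ and has degree $1$, contrary to stability. This proves (\ref{tr}).

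By (\ref{tr}), $M$ is not contained in $U[\ell^F]$. So $U[\ell^F]$, which has degree $1$, has no invertible subsheaf of positive degree. Hence it is stable.

(c) Twist (\ref{At}) by $M^{-1}$ to get a non-split sequence
$$
0\to\OO\to U_0\stackrel{\pi}{\longrightarrow}\OO\to0 .
$$
We regard $\ell^F$ and $\lambda^F$ as lines in fibres of $U_0$. By (\ref{tr}), $\pi$ is injective on each of them. We must show that $W=U_0[\ell^F]\cap U_0[\lambda^F]$ is good. Note that $\det W\cong\OO(-(\infty)-(T))$.

Suppose that $W$ is not good. We claim that there is a nonzero map $\OO(-\infty)\to W$.

In the {\it first case} $W$ is not semistable. Then it has a line subbundle $L$ with $\deg L\ge0$, and $L(\infty)$ has a nonzero section by the Riemann--Roch theorem.

In the {\it second case} $W\cong L_1\oplus L_2$ with $L_1\cong L_2\otimes[T]$. Then
$$
L_1^2\cong\det W\otimes[T]\cong\OO(-2(\infty)).
$$
So $L_1(\infty)$ is trivial or isomorphic to $[T]$, and one of $L_1,L_2$ is $\OO(-\infty)$.

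In both cases we get a nonzero rational section $s$ of $U_0$ with the following properties: $s$ is regular away from $\infty$, $s(T)\in\lambda^F$, and $zs$ is regular at $\infty$ with value in $\ell^F$. The function $\pi(s)$ has at most one pole, and that pole is simple. On an elliptic curve such a function is constant. Hence $\pi(zs)$ vanishes at $\infty$. Since $\pi$ is injective on $\ell^F$, the section $zs$ vanishes at $\infty$, so $s$ is regular everywhere. As $\pi$ does not split, $\pi(s)=0$. Thus $s$ is a constant section of the subbundle $\OO$. Since $\pi$ is injective on $\lambda^F$, we have $s(T)=0$, and so $s=0$. This contradiction completes the proof of Lemma 1.

\vskip+0.3cm
The next lemma uses the finiteness of the constant field. The $2$-primary part of $E(\overline{\FF})$ is isomorphic to $\mathbb{Q}_2/\mathbb{Z}_2$. So by (\ref{N}) both points of order $4$ are $\FF_q$-rational, and no $\FF_q$-rational point has order divisible by $8$.

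\vskip+0.3cm
{\bf Lemma 2.}\,\,{\it Let $V$ be a semistable bundle of rank two and degree $2d$ which is defined over $\FF_q$. Suppose that $\det V\cong\OO(2d(\infty))\otimes[D]$, where the order of the point $D$ is not divisible by $4$. Then $F^*V$ is good.}
\vskip+0.3cm

Proof. Write the factors of $V$ as $L_i=\OO(d(\infty))\otimes[X_i]$, so that $X_1+X_2=D$. The bundle $F^*V$ is semistable with factors $L_1^2$ and $L_2^2$. If it is not good, then $2(X_1-X_2)=T$. Hence $Y=X_1-X_2$ has order $4$ and is rational.

The Galois group of $\overline{\FF}/\FF_q$ preserves the pair $\{X_1,X_2\}$. It cannot exchange the two points, since it fixes $Y$ and $Y\ne-Y$. So $X_1$ is rational. But the order of $2X_1=Y+D$ is divisible by $4$, so the order of $X_1$ is divisible by $8$. This is impossible, and Lemma 2 follows.

\vskip+0.5cm
{\bf 3.}\,\,\, We now attach a family of bundles to the approximation problem. Fix $P\in{\cal P}$ and integers $m,n$. Let $V_P(m,n)$ be the sheaf of pairs $(Q,R)\in\overline K^2$ defined by the local conditions
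$$
\begin{array}{ll}
\ord_\infty(Q\alpha_P)\ge-m,\quad \ord_\infty(Q\alpha_P+R)\ge0 & \text{at }\infty,\\[2pt]
\ord_TQ\ge n,\quad \ord_TR\ge0 & \text{at }T,\\[2pt]
\ord_PQ\ge-1,\quad \ord_PR\ge0 & \text{at }P,\\[2pt]
\ord_XQ\ge0,\quad \ord_XR\ge0 & \text{at every other point }X.
\end{array}
$$
Let $w$ be a uniformizer at $T$. The completed stalks at $\infty$ and at $T$ have the bases
\begin{equation}
z^{-m}(\alpha_P^{-1},1),\ \ (0,1)\qquad\text{and}\qquad w^n(1,0),\ \ (0,1) \label{bas}
\end{equation}
respectively. So $V_P(m,n)$ is a bundle of rank two. It is defined over $\FF_q$, because $P$ and $T$ are rational and $\alpha_P\in\FF_q((z))$. Since $\ord_\infty\alpha_P=-1$, the projection $(Q,R)\mapsto Q$ gives an exact sequence
\begin{equation}
0\to\OO\to V_P(m,n)\to\OO\big((P)+(m-1)(\infty)-n(T)\big)\to0. \label{ext}
\end{equation}
In particular,
\begin{equation}
\deg V_P(m,n)=m-n,\qquad \det V_P(m,n)\cong\OO\big((m-n)(\infty)\big)\otimes[P+nT]. \label{det}
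\end{equation}

The following statement will be proved in Section 4.

\vskip+0.3cm
{\bf Lemma 3.}\,\,{\it Let $P\in{\cal P}$ and $0\le n\le m$. Then $V_P(m,n)$ is good when $m-n$ is even, and stable when $m-n$ is odd.}
\vskip+0.3cm

Let us deduce Theorem 1. Take a nonzero $Q\in A$, and put $d=-\ord_\infty Q$ and $n=\ord_TQ$, so that $0\le n\le d$. If the inequality of the theorem fails, then some $R\in A$ satisfies
$$
\ord_\infty(Q\alpha_P+R)\ge e,\qquad e=d-n+2 .
$$
Put $m=d+1+e$. Then $\ord_\infty(Q\alpha_P)=e-m$, so $(Q,R)$ is a nonzero global section of $V_P(m,n)\otimes\OO(-e(\infty))$. This bundle has degree $m-n-2e=-1$, and it is stable by Lemma 3. A stable bundle of negative degree has no nonzero global sections. This contradiction proves Theorem 1.

\vskip+0.5cm
{\bf 4.}\,\,\, For the proof of Lemma 3 we need two relations between our bundles. The first is
\begin{equation}
F^*V_P(m,n)\cong V_{2P}(2m,2n). \label{Fr}
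\end{equation}
To see this, let $g=z^{-1}(1+\cdots)\in K$ be the function with divisor $2(P)-(2P)-(\infty)$. Comparing divisors and leading coefficients we find $f_P^2=g^rf_{2P}$, and so $\alpha_P^2=g\,\alpha_{2P}$. Consider the map
$$
\Phi(Q,R)=(gQ^2,R^2).
$$
It is additive, and $\Phi(hv)=h^2\Phi(v)$ for scalars $h$. It takes the vectors (\ref{bas}) for $V_P(m,n)$ to unit multiples of the corresponding vectors for $V_{2P}(2m,2n)$. At every other point it also takes a local basis to a local basis, by the choice of the divisor of $g$. So $\Phi$ induces the isomorphism (\ref{Fr}).

The second relation links neighbouring values of $(m,n)$. Let $V=V_P(m,n)$. Denote by $\ell_{1},\ell_{-1}\subset V_\infty$ the lines spanned by the first and the second vector of the basis at $\infty$ in (\ref{bas}). Denote by $\lambda_{-1},\lambda_{1}\subset V_T$ the lines spanned by the first and the second vector of the basis at $T$. Write $\sim$ for equality up to a twist. For $\varepsilon,\eta\in\{1,-1\}$ we read off from (\ref{bas}) that
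\begin{equation}
\begin{gathered}
V_P(m+\varepsilon,n)\sim V[\ell_\varepsilon],\qquad V_P(m,n+\eta)\sim V[\lambda_\eta],\\
V_P(m+\varepsilon,n+\eta)\sim V[\ell_\varepsilon]\cap V[\lambda_\eta].
\end{gathered} \label{nb}
\end{equation}
The isomorphism (\ref{Fr}) respects these lines. So with $U=F^*V$ we also have
\begin{equation}
\begin{gathered}
V_{2P}(2m+\varepsilon,2n)\sim U[\ell_\varepsilon^F],\qquad V_{2P}(2m,2n+\eta)\sim U[\lambda_\eta^F],\\
V_{2P}(2m+\varepsilon,2n+\eta)\sim U[\ell_\varepsilon^F]\cap U[\lambda_\eta^F].
\end{gathered} \label{nb2}
\end{equation}

We prove Lemma 3 by induction on $m$, for all $P\in{\cal P}$ at once. Two situations are checked directly.

If $n=m$, then (\ref{ext}) shows that $V_P(m,m)$ is semistable with factors $\OO$ and $[P+mT]$. Since $P\notin\{\infty,T\}$, we have $P+mT\ne T$. So the bundle is good.

If $(m,n)=(1,0)$, then (\ref{ext}) is an extension of $\OO(P)$ by $\OO$. A line subbundle of positive degree would map isomorphically onto $\OO(P)$ and split the extension. The section $1$ of $\OO(P)$ would then lift to a global section $(1,R)$. Here $R$ is regular away from $\infty$ and $\ord_\infty(\alpha_P+R)\ge0$. So $R$ has exactly one pole, a simple one, which is impossible. Hence $V_P(1,0)$ is stable.

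Now let $m\ge2$ and $0\le n<m$. Doubling permutes ${\cal P}$, so $P=2P'$ with $P'\in{\cal P}$. Consider the pairs
\begin{equation}
(m',n'),\qquad m'\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\},\quad n'\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}. \label{cor}
\end{equation}
All of them satisfy $0\le n'\le m'<m$. So the induction hypothesis applies to each bundle $V_{P'}(m',n')$. There are three cases.

In the {\it first case} both $m$ and $n$ are even. By (\ref{Fr}), $V_P(m,n)\cong F^*V$ with $V=V_{P'}(m/2,n/2)$. If $V$ has odd degree, then it is stable, and $F^*V$ is good by Lemma 1(a). If $V$ has even degree, then it is semistable, and $F^*V$ is good by (\ref{det}) and Lemma 2.

In the {\it second case} exactly one of $m,n$ is odd. Then (\ref{cor}) consists of two neighbouring pairs. One of them gives a stable bundle $V$ of odd degree. The other gives a good bundle, which by (\ref{nb}) is a twist of $V[\ell]$, where $\ell$ is one of the four lines above. By (\ref{nb2}), $V_P(m,n)$ is a twist of $(F^*V)[\ell^F]$. It is stable by Lemma 1(b).

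In the {\it third case} both $m$ and $n$ are odd. Then the pairs (\ref{cor}) are the corners of a unit square. Choose a corner $(m',n')$ with $m'-n'$ odd, and write $m=2m'+\varepsilon$, $n=2n'+\eta$. The bundle $V=V_{P'}(m',n')$ is stable. The bundles at the adjacent corners $(m'+\varepsilon,n')$ and $(m',n'+\eta)$ are good. By (\ref{nb}), so are $V[\ell_\varepsilon]$ and $V[\lambda_\eta]$. By (\ref{nb2}) and Lemma 1(c), $V_P(m,n)$ is good.

This finishes the proof of Lemma 3.

\vskip+0.5cm
{\bf 5.}\,\,\, It remains to prove the corollaries.

{\it Proof of Corollary 1.} By Deuring's theorem (see \cite[Theorem 4.1]{W}), for every odd integer $a$ with $|a|\le2\sqrt q$ there is an elliptic curve over $\FF_q$ with $q+1-a$ points. For $q=2^k\ge8$ take $a=-3$ if $k$ is odd and $a=5$ if $k$ is even. The number of points is then congruent to $12$ modulo $24$. So (\ref{N}) holds and there is a point $P\in{\cal P}$ of order $3$. Theorem 1 applies to the cubic element $\alpha=\alpha_P$.

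For the second assertion, take $t\in A$ with divisor $2(T)-2(\infty)$ and put $K'=K(t^{1/s})$ with $s$ odd. This extension is totally and tamely ramified at $\infty$ and $T$ and unramified elsewhere. So $K'$ has constant field $\FF_q$ and genus $s$, and $|\cdot|$, $|\cdot|_T$ extend uniquely to $K'$. Let $A'$ be the integral closure of $A$ in $K'$. Choose a basis $e_1,\dots,e_s$ of $K'/K$ with $A'\subset\sum Ae_i$. It remains a basis after completion at $\infty$ or at $T$. Let $Q=\sum Q_ie_i\ne0$ and $R=\sum R_ie_i$ lie in $A'$. All norms on a finite-dimensional space over a local field are equivalent, so
$$
|Q|\,|Q|_T\,|Q\alpha-R|\gg\max_i|Q_i|\cdot\max_i|Q_i|_T\cdot\max_i|Q_i\alpha-R_i|\ge q^{-1}.
$$
The normalized absolute values of $K'$ are the $s$-th powers of those used here. So $\alpha$ is a counterexample over $K'$.

\vskip+0.3cm
{\it Proof of Corollary 2.} Take the curve (\ref{ex}), $\alpha=\sqrt[3]{y}$ and $t=x+b$. The divisor of $t$ is $2(T)-2(\infty)$. The six elements $b^iy^j$ with $0\le i\le2$, $0\le j\le1$ form a basis of $A$ over $\FF_2[t]$. They also form a basis of $K_\infty$ over $\FF_2((1/t))$, and of the completion of $K$ at $T$ over $\FF_2((t))$.

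Let $\Theta$ be the matrix of multiplication by $\alpha$ on $K_\infty$ in this basis. The extension $K/\FF_2(t)$ is separable, so the entries of $\Theta$ are traces of elements of $\alpha K$. Hence they are algebraic over $\FF_2(t)$. If ${\bf u}$ is the coordinate vector of $Q\in A$, then equivalence of norms gives
$$
|{\bf u}|\asymp|Q|^{1/6},\qquad |{\bf u}|_t\asymp|Q|_T^{1/6},\qquad ||\Theta{\bf u}||\asymp||Q\alpha||^{1/6}.
$$
Now Corollary 2 follows from Theorem 1.

\vskip+0.3cm
Finally, no $\alpha\in K_\infty$ of degree at most two over $K$ is a counterexample. This is clear for $\alpha\in K$. For quadratic $\alpha$ one argues with units, as de Mathan and Teuli\'e \cite{MT} do. The place $\infty$ splits in $K(\alpha)$, so the ring of multipliers of the module $A+A\alpha$ contains a unit $\theta$ with $|\theta|<1$. Its conjugate has absolute value $|\theta|^{-1}$. Write $\theta^j=R_j+Q_j\alpha$ with $Q_j,R_j\in A$ and $j\ge1$. Then $|Q_j|\asymp|\theta|^{-j}$ and $||Q_j\alpha||\le|\theta|^j$. Given a nonzero ideal $I\subset A$, some power $\theta^j$ acts trivially on the finite group $(A+A\alpha)/I(A+A\alpha)$, and then $Q_j\in I$. So $|Q_j|_T$ takes arbitrarily small values while $|Q_j|\,||Q_j\alpha||$ stays bounded.

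\end{document}
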